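\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CR}{\dot{R}}
\newcommand{\CC}{\dot{C}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Capacity per Unit-Energy of Gaussian Random\\
Many-Access Channels: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian random many-access channel has $\ell_n$ users, of which $k_n$ are
active on average in a block of length $n$. Ravi and Koch proved that its
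capacity per unit-energy equals the single-user value if $k_n\log\ell_n=o(n)$
and is zero if $k_n\log\ell_n=\omega(n)$. We give a short, self-contained proof
of this theorem in its full generality. For achievability, one threshold test
per codeword recovers the active users and their messages together, and one
Chernoff bound controls all errors. For the converse, we apply the textbook
converse for the Gaussian channel to two subcodes, both found by averaging.
\end{abstract}

\section{Introduction}

The many-access channel (MnAC) of Chen, Chen, and Guo \cite{CCG} models a
receiver that serves a large population of sporadically active devices. Its
distinguishing feature is that the population may grow with the blocklength.
The energy needed to communicate in such systems has been studied for fixed
payloads and a per-user error criterion by Polyanskiy \cite{Pol}, and later
with fading \cite{KP} and with random user activity \cite{LPV}.

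Ravi and Koch asked when all messages can be decoded correctly at once with the
energy efficiency of a lone user, which is $(\log e)/N_0$ bits per unit-energy
\cite{Verdu}. They first treated users that are always active \cite{RK19}. For
$\ell_n$ users of which $k_n$ are active on average, they then showed in
\cite{RK20} that this efficiency is attainable if $k_n\log\ell_n=o(n)$, and that
no positive efficiency is attainable if $k_n\log\ell_n=\omega(n)$. The journal
version \cite{RK22} also considers $k_n\log\ell_n=\Theta(n)$. The proof in
\cite{RK20} is long. Its achievability part analyzes a signature-detection
phase and a joint-decoding phase through separate error exponents, and its
converse rests on a partition of the message space built from error-correcting
codes.

This paper gives a much shorter proof of the same theorem. We keep the plan of
the converse in \cite{RK19,RK20}, which plays a lower bound on the energy
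against an upper bound, and we borrow two ideas from sparse recovery. The first
is to compare correlations with a threshold, as analyzed by Fletcher, Rangan,
and Goyal \cite{FRG08,FRG09} and by Barron and Joseph \cite{BJ}. The second is
to apply Fano's inequality to one family of distant hypotheses and one family of
nearby hypotheses, as done by Wang, Wainwright, and Ramchandran \cite{WWR}.
Beyond elementary probability, the proof uses only Fano's inequality and the
maximum-entropy property of the Gaussian distribution.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states and
proves the theorem. Section~\ref{sec:comparison} compares the argument with
earlier ones.

\section{Problem Formulation and Preliminaries}
\label{sec:model}

\subsection{Model and Definitions}

We use the model of \cite{RK20}. At blocklength $n$ there are $\ell_n\geq 1$
users, each active with probability $\alpha_n\in(0,1]$, and we put
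$k_n\triangleq\alpha_n\ell_n$. The messages $W_1,\ldots,W_{\ell_n}$ are
independent, with
\[
\Pr\{W_i=0\}=1-\alpha_n,\qquad
\Pr\{W_i=j\}=\frac{\alpha_n}{M_n},\quad j=1,\ldots,M_n,
\]
where $W_i=0$ means that user $i$ is inactive. Write
$\bW=(W_1,\ldots,W_{\ell_n})$, and let $K$ be the number of active users. The
receiver observes
\[
\bY=\bx(\bW)+\bZ,\qquad \bx(\bw)\triangleq\sum_{i=1}^{\ell_n}\bx_i(w_i),
\]
where $\bx_i(j)\in\mathbb{R}^n$ is the codeword of user $i$ for message $j$. The
noise $\bZ$ is independent of $\bW$ and has i.i.d.\ $\mathcal{N}(0,N_0/2)$
entries.

\begin{definition}
An $(n,M_n,E_n,\epsilon)$ code is a collection of codewords with
$\bx_i(0)=\mathbf{0}$ and $\|\bx_i(j)\|^2\leq E_n$ for all $i$ and $j$, together
with a decoder $g$ such that
$P_e^{(n)}\triangleq\Pr\{g(\bY)\neq\bW\}\leq\epsilon$.
\end{definition}

\begin{definition}
A rate per unit-energy $\CR$ is \emph{achievable} if, for all $0<\epsilon<1$ and
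$\delta>0$, an $(n,M_n,E_n,\epsilon)$ code with $(\log M_n)/E_n>\CR-\delta$
exists for every sufficiently large $n$. The supremum of the achievable rates
is the \emph{capacity per unit-energy} $\CC$.
\end{definition}

Rate zero is always achievable: take $M_n=1$, and let user $i$, when active,
send $2^iA$ in the first channel use, with $A$ sufficiently large. Hence
$\CC\geq 0$.

\subsection{Order Notations}

For a nonnegative sequence $a_n$ and a positive sequence $b_n$, the statements
$a_n=o(b_n)$, $a_n=\omega(b_n)$, and $a_n=\Omega(b_n)$ mean that $a_n/b_n$ tends
to zero, tends to infinity, and has a positive lower limit, respectively. If
$a_n/b_n$ has positive and finite lower and upper limits, we write
$a_n=\Theta(b_n)$.

\section{Capacity per Unit-Energy}
\label{sec:main}

We state the theorem in Subsection~\ref{sec:result} and prove it in
Subsection~\ref{sec:proof}.

\subsection{Main Result}
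\label{sec:result}

\begin{theorem}[{Ravi and Koch \cite[Theorem~1]{RK20}}]
\label{thm:main}
Let $k_n=\Omega(1)$.
\begin{enumerate}
\item If $k_n\log\ell_n=o(n)$, then $\CC=(\log e)/N_0$.
\item If $k_n\log\ell_n=\omega(n)$, then $\CC=0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The proof occupies Subsection~\ref{sec:proof}.
\end{IEEEproof}

The threshold comes from two competing demands on the energy. To be told apart
from about $\ell_n$ nearby alternatives, a transmission needs an energy of order
at least $\log\ell_n$. To keep the interference below the noise, the energy
should be small compared with $n/k_n$. There is room between these two scales
exactly when $k_n\log\ell_n=o(n)$.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The base of the logarithm only scales $\CC$, so we work in nats, where
$(\log e)/N_0=1/N_0$. We drop the subscript $n$ from $\ell_n$, $k_n$, $M_n$, and
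$E_n$ when no confusion can arise.

\subsubsection{Achievability}
The receiver tests each codeword separately and treats all the others as noise.

\begin{lemma}
\label{lem:ach}
Let $E>0$, $m>0$, $0<\theta<1$, and $\Gamma\triangleq E/(N_0+2mE/n)$. For every
$M\geq1$, there is a code with $M$ messages per user and energy $E$ such that
\begin{equation}
\label{eq:ach}
P_e^{(n)}\leq\frac{k}{m}+\ell M e^{-\theta^2\Gamma}+\ell e^{-(1-\theta)^2\Gamma}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Draw the $\ell M$ codewords $\bX_i(j)$, $j\geq 1$, independently and uniformly
from $\{\pm\sqrt{E/n}\}^n$. Each has energy exactly $E$. For user $i$, the
decoder outputs the smallest $j$ with $\langle\bX_i(j),\bY\rangle>\theta E$, or
$0$ if there is no such $j$.

By Markov's inequality, $\Pr\{K>m\}\leq k/m$. Condition on $\bW=\bw$, where
$\bw$ has at most $m$ nonzero entries, and fix a pair $(i,j)$ with $j\geq 1$.
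Then
\[
\langle\bX_i(j),\bY\rangle=E\,\mathbf{1}\{w_i=j\}+U,
\]
where $U$ is the inner product of $\bX_i(j)$ with the sum of the noise and all
transmitted codewords other than $\bX_i(j)$. Given $\bX_i(j)$, the variable $U$
is a sum of independent terms: one is $\mathcal{N}(0,EN_0/2)$, and the others,
at most $mn$ in number, are uniform on $\{\pm E/n\}$. Since
$\cosh x\leq e^{x^2/2}$, we have for all real $s$
\[
\Ex\bigl[e^{sU}\bigr]
\leq\exp\left[\frac{s^2}{2}\left(\frac{EN_0}{2}+\frac{mE^2}{n}\right)\right]
=\exp\left[\frac{s^2E^2}{4\Gamma}\right].
\]
For $a>0$, the Chernoff bound with $s=\pm2a\Gamma/E$ shows that each of the
events $\{U\geq aE\}$ and $\{U\leq-aE\}$ has probability at most
$e^{-a^2\Gamma}$.

A decoding error requires either $U>\theta E$ for one of the at most $\ell M$
codewords that were not sent, or $U\leq-(1-\theta)E$ for one of the at most
$\ell$ codewords that were sent. By the union bound, \eqref{eq:ach} holds on
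average over the codebook, and hence for some codebook.
\end{IEEEproof}

Suppose that $k\ln\ell=o(n)$. Fix $0<\CR<1/N_0$, and choose $0<\theta<1$ with
$\CR<\theta^2/N_0$. Because $k\ln(2\ell)\leq 2k\ln\ell+1$, we have
\[
\gamma\triangleq\left(\frac{n}{k\ln(2\ell)}\right)^{1/3}\to\infty .
\]
Apply Lemma~\ref{lem:ach} with
\[
m=\gamma k,\qquad E=\gamma\ln(2\ell),\qquad M=\bigl\lceil e^{\CR E}\bigr\rceil .
\]
Then $(\ln M)/E\geq\CR$ and $E\to\infty$. Also $mE/n=1/\gamma$, so
$\Gamma/E\to1/N_0$. Finally, $\ell\leq e^{E/\gamma}$ and
$\ell M\leq2\ell e^{\CR E}=e^{(\CR+1/\gamma)E}$. Thus \eqref{eq:ach} gives
\[
P_e^{(n)}\leq\frac1\gamma
+\exp\left[-E\left(\frac{\theta^2}{N_0}-\CR-o(1)\right)\right]
+\exp\left[-E\left(\frac{(1-\theta)^2}{N_0}-o(1)\right)\right]\to0 .
\]
Therefore $\CC\geq1/N_0$ under the hypothesis of Part~1).

\subsubsection{Converse}
For a given code and a set $\cS$ of message vectors, let $P_e(\cS)$ denote the
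error probability of the decoder when the message vector is drawn uniformly
from $\cS$. For $0<\eta\leq1/8$, define
\[
\rho\triangleq1-\eta-\frac{H_2(\eta)}{\ln2},
\]
where $H_2$ is the binary entropy function in nats. Note that $\rho>0$ and that
$\rho\to1$ as $\eta\to0$. The next lemma is the usual converse for the
single-user Gaussian channel.

\begin{lemma}
\label{lem:fano}
Let $|\cS|\geq2$ and $P_e(\cS)\leq\eta$. Suppose that, for some
$\bc\in\mathbb{R}^n$, the average of $\|\bx(\bw)-\bc\|^2$ over $\bw\in\cS$ is at
most $V$. Then
\[
\rho\ln|\cS|\leq\frac n2\ln\left(1+\frac{2V}{nN_0}\right)\leq\frac{V}{N_0}.
\]
\end{lemma}
\begin{IEEEproof}
The standard argument is written out in the Appendix.
\end{IEEEproof}

Let $\phi(x)\triangleq\ln(1+x)/x$, with $\phi(0)=1$ and $\phi(\infty)=0$. This
function is continuous and decreasing on $[0,\infty]$. Applying
Lemma~\ref{lem:fano} twice gives the two demands on the energy.

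\begin{lemma}
\label{lem:conv}
Every $(n,M,E,\epsilon)$ code with $M\geq2$ and $4(1+1/k)\epsilon\leq\eta$
satisfies
\begin{align}
\frac{E}{N_0}&\geq\frac{\rho}{4}\ln(\ell+1),\label{eq:near}\\
\frac{\ln M}{E}&\leq\frac{1}{\rho N_0}\,\phi\left(\frac{kE}{nN_0}\right).
\label{eq:far}
\end{align}
\end{lemma}
\begin{IEEEproof}
We first fix the number of active users. Since $K$ is binomial with mean $k$,
we have $\Ex[K^2]\leq k^2+k$, and the Cauchy--Schwarz inequality gives the
Paley--Zygmund bound
\[
\frac k2\leq\Ex\bigl[K\,\mathbf{1}\{K>k/2\}\bigr]
\leq\sqrt{(k^2+k)\Pr\{K>k/2\}} .
\]
The error probability given $K>k/2$ is therefore at most
$4(1+1/k)\epsilon\leq\eta$. Given $K=t$, the vector $\bW$ is uniform on the set
$\cT_t$ of message vectors with exactly $t$ nonzero entries. Hence there is an
integer $t$ with $k/2<t\leq\ell$ and $P_e(\cT_t)\leq\eta$.

\emph{Proof of \eqref{eq:near}:} For $\bv\in\cT_t$, let $\cB(\bv)$ be the set of
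$\bw\in\cT_t$ such that $w_i=v_i\neq0$ for at least $t-1$ indices $i$. Its
elements are $\bv$ itself, the vectors obtained by changing the message of one
active user, and the vectors obtained by replacing one active user with an
inactive one that then sends any message. All these sets thus have the same
size
\[
N=1+t(M-1)+t(\ell-t)M\geq1+t+(\ell-t)=\ell+1 .
\]
The relation $\bw\in\cB(\bv)$ is symmetric, so each $\bw\in\cT_t$ lies in
exactly $N$ of the sets. The average of $P_e(\cB(\bv))$ over $\bv\in\cT_t$
therefore equals $P_e(\cT_t)$, and some $\bv$ has $P_e(\cB(\bv))\leq\eta$. For
$\bw\in\cB(\bv)$, the vector $\bx(\bw)-\bx(\bv)$ is a difference of two
codewords, so its squared norm is at most $4E$. Lemma~\ref{lem:fano} with
$\cS=\cB(\bv)$, $\bc=\bx(\bv)$, and $V=4E$ gives \eqref{eq:near}. In particular,
$E>0$.

\emph{Proof of \eqref{eq:far}:} Group the vectors of $\cT_t$ by their set of
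active users. Each group has $M^t$ elements, and some group $\cS$ has
$P_e(\cS)\leq\eta$. For $\bw$ uniform on $\cS$, the signal $\bx(\bw)$ is a sum
of $t$ independent vectors, each of squared norm at most $E$. Its mean squared
distance from its own mean $\bc$ is thus at most $tE$. Lemma~\ref{lem:fano} with
$V=tE$ gives
\[
\rho\,t\ln M\leq\frac n2\ln\left(1+\frac{2tE}{nN_0}\right)
=\frac{tE}{N_0}\,\phi\left(\frac{2tE}{nN_0}\right).
\]
Since $2t>k$ and $\phi$ is decreasing, \eqref{eq:far} follows.
\end{IEEEproof}

Now let $\CR>0$ be achievable, and fix $0<\delta<\CR$ and $0<\eta\leq1/8$. Since
$k_n=\Omega(1)$, there is an $\epsilon>0$ with $4(1+1/k_n)\epsilon\leq\eta$ for
all large $n$. For all large $n$ there is also an $(n,M,E,\epsilon)$ code with
$(\ln M)/E>\CR-\delta>0$, and hence with $M\geq2$. Substituting \eqref{eq:near}
into \eqref{eq:far}, we obtain
\[
\CR-\delta\leq\frac{1}{\rho N_0}\,
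\phi\left(\frac{\rho\,k_n\ln\ell_n}{4n}\right)
\qquad\text{for all large }n .
\]
Let $\beta\triangleq\limsup_{n\to\infty}(k_n\ln\ell_n)/n\in[0,\infty]$. Letting
$n\to\infty$ along a subsequence that attains $\beta$, and then letting
$\delta,\eta\to0$, we find that $\CR\leq\phi(\beta/4)/N_0$. Hence
\begin{equation}
\label{eq:final}
\CC\leq\frac{\phi(\beta/4)}{N_0}.
\end{equation}
In Part~1) we have $\beta=0$, so $\CC\leq1/N_0$, which matches the lower bound
proved above. In Part~2) we have $\beta=\infty$, so $\CC=0$. The proof of
Theorem~\ref{thm:main} is complete.\hfill$\blacksquare$

\section{Comparison with Earlier Proofs}
\label{sec:comparison}

The only earlier proofs of Theorem~\ref{thm:main} that we know of are those of
Ravi and Koch \cite{RK20,RK22}. We refer here to the lemmas of \cite{RK20}.

Lemma~\ref{lem:ach} replaces both the activity-detection analysis
\cite[Lemma~1]{RK20} and the joint-decoding analysis \cite[Lemma~2]{RK20}. When
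the interference power $mE/n$ vanishes, joint decoding is unnecessary, so there
is no need to optimize exponents over patterns of errors. Signatures are
unnecessary because a detected codeword identifies its sender. Binary codewords
meet the energy constraint exactly, which removes the truncation of Gaussian
codebooks. The decoder is essentially the single-user detector of
\cite{FRG08,FRG09}, analyzed there for Gaussian dictionaries. What we add is
the observation that it attains the exact constant $(\log e)/N_0$ throughout the
regime of Part~1).

Inequality \eqref{eq:near} plays the role of \cite[Lemma~3]{RK20}. The proof
given there also looks at nearby message vectors, but it partitions each
$\cT_t$ into disjoint clusters. This takes maximal codes of minimum distance
five, four cases according to $t$, and Birg\'e's inequality. We let the clusters
overlap: a uniform cover preserves the average error probability just as a
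partition does. The sets $\cB(\bv)$ are the counterpart, with messages added, of
the supports with overlap $t-1$ in \cite{WWR}. Inequality \eqref{eq:far} is the
familiar sum-rate bound. Fixing the active set first makes the message vector
uniform, so the refined Fano inequality that \cite{RK20} takes from \cite{CCG}
is not needed.

The argument does not use the convergence of $\alpha_n$ assumed in \cite{RK20},
and bounded $\ell_n$ or $k_n$ needs no separate treatment. Moreover,
\eqref{eq:final} shows that, for $k_n=\Omega(1)$, the condition
$k_n\log\ell_n=o(n)$ is necessary as well as sufficient for $\CC=(\log e)/N_0$.
For $k_n\log\ell_n=\Theta(n)$, the strict inequality $\CC<(\log e)/N_0$ appears
already in \cite{RK22}.

\appendix[Proof of Lemma~\ref{lem:fano}]

Let $\bW$ be uniform on $\cS$, let $\bY=\bx(\bW)+\bZ$, and put $p=P_e(\cS)$.
Fano's inequality \cite[Ch.~2]{CT} states that
$H(\bW|\bY)\leq H_2(p)+p\ln|\cS|$. Since $p\leq\eta\leq1/2$ and
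$\ln|\cS|\geq\ln2$,
\[
I(\bW;\bY)\geq(1-\eta)\ln|\cS|-H_2(\eta)\geq\rho\ln|\cS| .
\]
A random vector in $\mathbb{R}^n$ whose mean squared norm is at most $n\sigma^2$
has differential entropy at most $\frac n2\ln(2\pi e\sigma^2)$
\cite[Ch.~8]{CT}. Since $\Ex\|\bY-\bc\|^2\leq V+nN_0/2$,
\[
I(\bW;\bY)=h(\bY-\bc)-h(\bZ)\leq\frac n2\ln\left(1+\frac{2V}{nN_0}\right).
\]
These two bounds give the first inequality of the lemma, and $\ln(1+x)\leq x$
gives the second.\hfill$\blacksquare$

\end{document}
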